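\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Y}{\mathcal{Y}^{(n)}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aug}{\mathrm{aug}}

\title{Properadic coformality of Poincar\'e duality spaces}
\author{Claude}
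\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emprin and Takeda call a Poincar\'e duality pair $(X,[X])$ of dimension $n$ coformal when the pre-Calabi--Yau structures on $C_*(\Omega X)$ are formal over a properad $\Y_\infty$. They prove that spheres are intrinsically coformal in characteristic zero. We determine all coformal pairs. For $n\geqslant 2$, coformality and intrinsic coformality are both equivalent to the universal cover being a rational homology $n$-sphere, and for $n=1$ both always hold. In particular, a coformal space need not give a coformal pair. We then show that this discrepancy comes entirely from the choice of weight grading. That grading is the first of a sequence, and $C_*(\Omega X)$ is formal as an algebra if and only if its pre-Calabi--Yau structures are formal for one member of the sequence. No hypothesis is made on the fundamental group.
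\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent In rational homotopy theory, a simply connected space is coformal when its homotopy Lie algebra is a model for it. By a theorem of Saleh \cite{Sal}, this amounts to the formality of the dg algebra $C_*(\Omega X;\QQ)$ of chains on the based loop space. The latter condition makes sense for any connected space and any coefficient ring $R$, and we take it as the definition of a \emph{coformal space}.

When $X$ satisfies Poincar\'e duality of dimension $n\geqslant1$ with local coefficients, the algebra $A=C_*(\Omega X;R)$ has more structure. The fundamental class makes it a smooth Calabi--Yau algebra \cite{HR}, and in characteristic zero this gives rise to pre-Calabi--Yau structures \cite{KTV2}. Such a structure is a collection of operations with $k\geqslant0$ inputs and $\ell\geqslant 1$ outputs. Emprin and Takeda \cite{ET} encode these structures by a dg properad $\Y_\infty$, in which an operation has weight $k+\ell-2$. They call the pair $(X,[X])$ \emph{coformal} if every $\Y_\infty$-structure on $A$ compatible with $[X]$ is formal. They call it \emph{intrinsically coformal} if the structures induced on $H_*(\Omega X;R)$ are intrinsically formal.

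The main result of \cite{ET} is that $(S^n,[S^n])$ is intrinsically coformal over every $\QQ$-algebra. That paper leaves open whether a coformal space can give a non-coformal pair. Since then, the dioperad $\Y$ has been shown to be Koszul \cite{Tak}, and the intrinsic formality criteria have been generalized \cite{Emp}. As far as we know, spheres remain the only pairs whose coformality has been established. Our first result decides the question for every pair.

\medskip
\noindent\textbf{Theorem \ref{thm:classification}.} \textit{For a local Poincar\'e duality pair $(X,[X])$ of dimension $n\geqslant 1$, the following are equivalent:
\begin{enumerate}
\item the pair is intrinsically coformal;
\item the pair is coformal;
\item some $\Y_\infty$-structure compatible with $[X]$ is formal;
\item either $n=1$, or the universal cover of $X$ has the rational homology of $S^n$.
\end{enumerate}}
\medskip

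\noindent Thus the theorem of \cite{ET} extends to lens spaces, to all other oriented spherical space forms and to simply connected rational homology spheres. It extends no further than (4). Every product $S^a\times S^b$ with $a,b\geqslant1$ is a coformal space whose pair is not coformal, which answers the open question.

One would nevertheless like a statement that holds for all coformal spaces. The reason for the failure is that formality over $\Y_\infty$ forces the operation with two outputs to have a single input. This operation represents the inverse of the fundamental class, and its number of inputs is dictated by the homological dimension of $H_*(\Omega X;R)$. We therefore let that number vary.

\medskip
\noindent\textbf{Definition \ref{def:pure}.} A $\Y_\infty$-structure on a graded module is \emph{pure of type $d$} if each of its non-zero operations with $\ell$ outputs has exactly $2+(d-2)(\ell-1)$ inputs. A $\Y_\infty$-algebra is \emph{formal of type $d$} if its transferred structure is gauge equivalent to one that is pure of type $d$.
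\medskip

\noindent Formality of type $1$ is formality in the sense of \cite{ET}. Once all types are allowed, Poincar\'e duality creates no new obstruction.

\medskip
\noindent\textbf{Theorem \ref{thm:coformal}.} \textit{For a local Poincar\'e duality pair $(X,[X])$ of dimension $n\geqslant 1$, the following are equivalent:
\begin{enumerate}
\item the space $X$ is coformal;
\item every $\Y_\infty$-structure compatible with $[X]$ is formal of some type;
\item some $\Y_\infty$-structure compatible with $[X]$ is formal of some type.
\end{enumerate}
The type is then the projective dimension $d$ of $H_*(\Omega X;R)$ as a bimodule over itself, and $1\leqslant d\leqslant n$.}
\medskip

\noindent For $n\geqslant2$, the pure structure is moreover determined by the Pontryagin algebra and one cohomology class, see Corollary \ref{cor:unique}.

\medskip
\noindent Both theorems rest on an algebraic statement about non-degenerate pre-Calabi--Yau structures, Theorem \ref{thm:purity}. Its main ingredient is a Poincar\'e lemma for their deformation complex, Proposition \ref{prop:poincare}, which replaces the explicit computation made in \cite{ET} for $R[t]$.

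Several of the ideas have earlier sources. Contraction with an Euler derivation is the mechanism behind Kontsevich's noncommutative Poincar\'e lemma \cite{Kon} and Goodwillie's theorem on derivations in cyclic homology \cite{Goo}. Van den Bergh \cite{VdB15} applied the latter to Calabi--Yau algebras. The comparisons between Calabi--Yau and non-degenerate pre-Calabi--Yau structures in \cite{Yeu,Pri,KTV2} suggest that such an argument should carry over, although our proof works directly on the pre-Calabi--Yau side. The necessity of (4) in Theorem \ref{thm:classification} develops the observation behind \cite[Theorem 2.31]{ET}, that formality constrains the arity of a class which cannot vanish. Like \cite{ET}, we do not treat positive characteristic.

\medskip
\noindent\textbf{Notation and conventions.} We fix an integer $n\geqslant1$ and a non-zero commutative $\QQ$-algebra $R$, over which unadorned tensor products are taken. Gradings are homological and $s$ is the suspension. Signs follow the Koszul rule and are written $\pm$. Statements of \cite{ET} are numbered as in its revised arXiv version.

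\section{Non-degenerate pre-Calabi--Yau algebras}

\noindent This section recalls the setting of \cite{ET} and isolates the one property of compatible structures that we need.

\subsection{The convolution algebra}\label{sec:conv}
Let $H$ be a free graded $R$-module. For $\ell\geqslant1$, put
\[ CH_{(\ell)}=\prod_{k_1,\dots,k_\ell\geqslant0}\Hom\big((sH)^{\otimes k_1}\otimes\dots\otimes(sH)^{\otimes k_\ell},H^{\otimes \ell}\big). \]
An element of one factor is an operation with $\ell$ outputs and $k=\sum k_i$ inputs. Its \emph{internal degree} $r$ is its degree as a map $H^{\otimes k}\to H^{\otimes\ell}$.

The graded Lie algebra $\g$ consists of the cyclically (anti)symmetric elements of $\prod_\ell CH_{(\ell)}$ supported in \emph{weight} $k+\ell-2\geqslant1$, with the necklace bracket. The degree of an operation in $\g$ is
\begin{equation}\label{eq:degree}
r-(k-1)+(n-2)(\ell-1).
\end{equation}
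The quantities $k-1$, $\ell-1$ and $r$ are additive under the bracket. The $\Y_\infty$-structures on $H$ are the elements $\varphi\in\g_{-1}$ with $[\varphi,\varphi]=0$, see \cite[Propositions 2.12 and 2.17]{ET}. We write $\varphi_{(\ell)}$ for the part with $\ell$ outputs, so that $\varphi_{(1)}$ is an $A_\infty$-structure.

An element $\lambda\in\g_0$ acts on these structures by the gauge transformation $e^{\ad\lambda}$, which is an $\infty$-isotopy. Gauge transformations do not change the part of weight one. An infinite composite of them converges if the weights of the gauges tend to infinity.

We use the description of $\g$ by cyclic words \cite{Kon}; see \cite[Section 3]{KTV1} and \cite[Section 2]{LV} for the comparison with higher Hochschild cochains. Choose a homogeneous basis $(v_i)$ of $H$, and introduce letters $x^i$ and $p_i$ of degrees
\[ |x^i|=-|v_i|-1,\qquad |p_i|=|v_i|+n-2 . \]
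The letter $x^i$ records an input $v_i$, and the letter $p_i$ an output $v_i$. Let $T$ be the graded algebra of series of words with the following finiteness property: once the length of a word and the positions and indices of its letters $x$ are fixed, only finitely many terms remain. This says that the series is a family of multilinear maps. Let $T_\natural$ be the module of such series modulo graded rotation of words.

Since $R\supset\QQ$, symmetrization identifies $\g$, up to a shift, with the series in $T_\natural$ whose words have at least three letters, including at least one $p$. The operator $[f,-]$ is induced by the derivation $Q_f$ of $T$ given by the cyclic derivatives
\[ Q_f(x^i)=\pm\frac{\partial f}{\partial p_i},\qquad Q_f(p_i)=\pm\frac{\partial f}{\partial x^i}, \]
and $Q_{[f,g]}=[Q_f,Q_g]$. These formulas are partial compositions of multilinear maps, so they remain valid when $H$ has infinite rank.

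\subsection{Formality and compatible structures}
Suppose that a $\Y_\infty$-algebra $(A,\varphi)$ contracts onto its homology $H$. Homotopy transfer \cite{HLV} gives an $\infty$-quasi-isomorphic structure $\varphi_t$ on $H$, whose weight one part is the induced structure $\varphi_*$. Following \cite[Proposition 3.15]{ET}, we use formality in its gauge form:
\begin{itemize}
\item $(A,\varphi)$ is \emph{formal} if $\varphi_t$ is gauge equivalent to $\varphi_*$;
\item a structure $\psi$ of weight one is \emph{intrinsically formal} if every structure on $H$ with weight one part $\psi$ is gauge equivalent to $\psi$.
\end{itemize}
Over a field these agree with the definitions by zig-zags of quasi-isomorphisms. The same convention applies to $A_\infty$-algebras. A gauge with one output is an element of $\g_0$. Hence $A$ is formal as an $A_\infty$-algebra if and only if $\varphi_t$ is gauge equivalent to a structure whose one-output part is the product $\mu$ of $H$.

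A \emph{local Poincar\'e duality pair} of dimension $n$ is a connected space $X$, homotopy equivalent to a finite complex, with a class $[X]\in H_n(X;R)$ whose cap product is an isomorphism for all local systems of $R$-modules. The dg algebra $A=C_*(\Omega X;R)$ is defined over $\QQ$, so it contracts onto its homology, which is free over $R$. We need only the following facts from \cite[Section 2.6]{ET}, which rest on \cite{HR,KTV2}.
\begin{itemize}
\item[(C1)] The algebra $A$ is smooth, and $[X]$ determines a quasi-isomorphism of degree $n$ from the inverse dualizing bimodule $A^!$ to $A$.
\item[(C2)] If $\varphi$ is compatible with $[X]$, then $\varphi_{(1)}$ is the given dg algebra structure. The bimodule morphism $A\to A^!$ defined by $\varphi_{(2)}$ is a homotopy inverse of the map in (C1).
\item[(C3)] Compatible structures exist \cite[Proposition 2.33]{ET}.
\end{itemize}

\subsection{Non-degeneracy}
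Let $(H,\mu)$ be a non-zero unital graded algebra, free over $R$, and put $H^e=H\otimes H^{\mathrm{op}}$. Let $\calD$ be the derived category of dg $H$-bimodules. Let
\[ \B=\bigoplus_{j\geqslant 0} H\otimes(sH)^{\otimes j}\otimes H\xrightarrow{\ \aug\ }H \]
be the bar resolution. For a graded bimodule $M$, the complexes $\B\otimes_{H^e}M$ and $\Hom_{H^e}(\B,M)$ have homology $\bigoplus_jHH_j(H,M)$ and $\prod_jHH^j(H,M)$. \emph{The index $j$ always counts the factors $sH$}, and each of these groups is graded by total degree.

The algebra $H$ is \emph{smooth} if it is a compact object of $\calD$. In that case $\Hom_{H^e}(\B,-)$ commutes with direct sums up to quasi-isomorphism. Each $HH^j(H,-)$ is a natural retract of its homology, so it commutes with direct sums too.

For a dg bimodule $N$, the complex $N\otimes H$ has two commuting bimodule structures:
\[ a(y\otimes z)b=ay\otimes zb\quad\text{(outer)},\qquad a*(y\otimes z)*b=\pm\, yb\otimes az\quad\text{(inner)}. \]
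Set $F(N)=\Hom_{H^e}(\B,N\otimes H)$, formed with the outer structure and made a bimodule by the inner one. Then $H^!=F(H)$ has homology $\prod_jE^j$, where $E^j=HH^j(H,H\otimes H)$.

The product $\mu$ makes each $CH_{(\ell)}$ a complex, whose differential adds exactly one input. On the symmetric elements this differential is $[\mu,-]$. By adjunction,
\[ CH_{(2)}=\Hom_{H^e}(\B,H^!). \]
On homology, a cycle $\alpha\in CH_{(2)}$ induces the map $h\mapsto\pm\, h*[\alpha^{\bullet,0}]$ from $H$ to $\prod_j E^j$. Here $\alpha^{\bullet,0}$ collects the components with $k_2=0$.

\begin{definition}
A cycle $\alpha\in CH_{(2)}$ of degree $-n$ is \emph{non-degenerate} if $H$ is smooth and $\alpha\colon\B\to H^!$ is a quasi-isomorphism. More generally, a $\Y_\infty$-algebra $(A,\varphi)$ with unital homology is \emph{non-degenerate} if $(A,\varphi_{(1)})$ is smooth and the class of $\varphi_{(2)}^{\bullet,0}$ freely generates the Hochschild cohomology of $A$ with coefficients in $A\otimes A$, under the inner left action of $H_*(A)$.
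\end{definition}

\noindent By (C1) and (C2), compatible structures are non-degenerate.

\begin{lemma}\label{lem:invariance}
Non-degeneracy is preserved by homotopy transfer and by gauge transformations.
\end{lemma}

\begin{proof}
In both cases there is an $\infty$-morphism $f\colon(A,\varphi)\rightsquigarrow(A',\varphi')$ whose linear part is a homotopy equivalence. Its one-output part is an $A_\infty$-quasi-isomorphism. It therefore preserves smoothness and gives quasi-isomorphisms of Hochschild cochain complexes
\[ CH^*(A,A\otimes A)\longrightarrow CH^*(A,A'\otimes A')\longleftarrow CH^*(A',A'\otimes A'), \]
which respect the inner actions on homology.

The equation satisfied by $f$ is a sum over directed trees in which every vertex has an output \cite[Theorem 2.21]{ET}. If such a tree has two outputs, then one vertex has two outputs and all the others have one. So the two-output part of the equation says that the images of $\varphi_{(2)}$ and $\varphi'_{(2)}$ differ by the boundary of $f_{(2)}$. Restricting to $k_2=0$ shows that $\varphi_{(2)}^{\bullet,0}$ and $\varphi'^{\,\bullet,0}_{(2)}$ have the same class in the middle complex.
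\end{proof}

\begin{definition}
The graded algebra $H$ has \emph{dimension $d$} if it is smooth, $E^d\neq0$, and $E^j=0$ for all $j\neq d$.
\end{definition}

\noindent The next lemma is a form of Van den Bergh duality \cite{VdB98}.

\begin{lemma}\label{lem:duality}
Let $\alpha\in CH_{(2)}$ be a cycle of degree $-n$, and let $M$ be a graded bimodule.
\begin{enumerate}
\item If $\alpha$ is non-degenerate, it induces an isomorphism of degree $-n$
\[ \bigoplus_jHH_j(H,M)\xrightarrow{\ \cong\ }\prod_jHH^j(H,M). \]
\item If $\alpha$ is non-degenerate and all its components have $d$ inputs, this isomorphism identifies $HH_j(H,M)$ with $HH^{d-j}(H,M)$. The algebra $H$ then has dimension $d$, and $d$ is its projective dimension as a bimodule. If $H$ is non-negatively graded, then $1\leqslant d\leqslant n$.
\item If $H$ has dimension $d$, then $\alpha$ is non-degenerate if and only if its part with $d$ inputs is.
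\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the composite
\[ \B\otimes_{H^e}M\xrightarrow{\ \alpha\otimes\id\ }H^!\otimes_{H^e}M\longrightarrow\Hom_{H^e}(\B,M), \]
which is natural in the dg bimodule $M$. It is a quasi-isomorphism for $M=H^e$. Its source and target are exact functors on $\calD$ that commute with direct sums. Hence it is a quasi-isomorphism for every $M$.

(2) The composite sends chains of length $j$ to cochains with $d-j$ inputs, which proves the first claim. It follows that $HH^j(H,-)=0$ for $j>d$. Also $E^j\cong HH_{d-j}(H,H^e)$ is a shift of $H$ for $j=d$ and is zero otherwise.

Now let $H$ be non-negatively graded. The class $1\in HH^0(H,H)$ comes from a non-zero class of degree $n$ in $HH_d(H,H)$. Chains of length $d$ have degree at least $d$, so $d\leqslant n$. Finally $d\neq0$, because $(H\otimes H)_{-n}=0$.

(3) The part of $\alpha$ with $d$ inputs is a cycle. The class $[\alpha^{\bullet,0}]$ lies in $\prod_jE^j=E^d$, so it depends only on that part.
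\end{proof}

\section{Purity of non-degenerate structures}

\noindent In this section we show that a non-degenerate structure on a formal algebra of dimension $d$ is gauge equivalent to a pure one. Throughout, $(H,\mu)$ is a non-zero, unital, non-negatively graded algebra which is free over $R$.

\subsection{Adding an output}
Let $\Delta\colon\B\to\B\otimes_H\B$, written $b\mapsto b'\otimes b''$, be the deconcatenation coproduct. Its counit is $\aug$. We view a cycle $\alpha\in CH_{(2)}$ as a map $\alpha'\otimes\alpha''\colon\B\otimes\B\to H\otimes H$. It is linear for the outer structure in the first variable and for the inner structure in the second. For a dg bimodule $N$, define a chain map
\[ c_\alpha\colon\Hom_{H^e}(\B\otimes_H\B,N)\longrightarrow\Hom_{H^e}(\B,F(N)) \]
by
\begin{equation}\label{eq:c}
c_\alpha(f)(b_1\otimes b_2)=\pm\, f\big(b_1'\,\alpha'(b_1''\otimes b_2')\otimes b_2''\big)\otimes\alpha''(b_1''\otimes b_2').
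\end{equation}
We have $\B\otimes_H\B=\bigoplus_{i,j} H\otimes(sH)^{\otimes i}\otimes H\otimes(sH)^{\otimes j}\otimes H$. So $f$ is a cochain with one marked input, namely the middle factor $H$. Formula \eqref{eq:c} feeds one output of $\alpha$ into the marked input and keeps the other as a new output.

\begin{proposition}\label{prop:c}
If $\alpha$ is non-degenerate, then $c_\alpha$ is a quasi-isomorphism for every $N$.
\end{proposition}

\begin{proof}
The functor $F$ preserves quasi-isomorphisms, so it descends to $\calD$. There is a natural morphism $H^!\otimes^{\mathbb L}_HN\to F(N)$ in $\calD$, induced by $(y\otimes z)\otimes\nu\mapsto\pm\, y\nu\otimes z$. Whether it is a quasi-isomorphism depends only on the left module $N$. It is one for $N=H$, and by smoothness both sides commute with direct sums. Hence it is one for all $N$. Since $\alpha$ identifies $H^!$ with a shift of $H$, the functor $F$ is isomorphic to a shift. In particular it is fully faithful.

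By naturality, $c_\alpha(f)=\pm F(f)\circ\tilde\alpha$, where $\tilde\alpha=c_\alpha(\id)\colon\B\to F(\B\otimes_H\B)$. Counitality of $\Delta$ gives $F(\aug\otimes\aug)\circ\tilde\alpha=\pm\alpha$, so $\tilde\alpha$ is a quasi-isomorphism. The bimodules $\B$ and $\B\otimes_H\B$ are semi-free. On homology, $c_\alpha$ therefore applies $F$ to a morphism in $\calD$ and then precomposes with an isomorphism. Both operations are bijective.
\end{proof}

\noindent For $m\geqslant1$, let
\[ N_m=\Hom_{(H^e)^{\otimes(m-1)}}\big(\B^{\otimes(m-1)},H^{\otimes m}\big). \]
Here the $i$-th copy of $H^e$ acts on the left of the $i$-th factor $H$ and on the right of the $(i+1)$-st. The two remaining actions make $N_m$ a dg bimodule, and $CH_{(m)}=\Hom_{H^e}(\B,N_m)$. Put
\[ Z_m=\Hom_{H^e}(\B\otimes_H\B,N_m). \]
This is the complex of operations with $m$ outputs and one marked input. Composing $c_\alpha$ with the natural map $F(N_m)\to N_{m+1}$ gives a map $Z_m\to CH_{(m+1)}$, which we still call $c_\alpha$.

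\begin{corollary}\label{cor:vanishing}
Let $\alpha$ be a non-degenerate cycle with $d$ inputs.
\begin{enumerate}
\item The map $c_\alpha\colon Z_m\to CH_{(m+1)}$ is a quasi-isomorphism for every $m\geqslant1$.
\item Every cycle of $CH_{(\ell)}$ with fewer than $d(\ell-1)$ inputs is a boundary.
\end{enumerate}
\end{corollary}

\begin{proof}
The module $\B^{\otimes(m-1)}$ is compact over $(H^e)^{\otimes(m-1)}$, and $H$ is a direct sum of shifts of $R$. Hence
\[ N_m\otimes H\longrightarrow\Hom_{(H^e)^{\otimes(m-1)}}\big(\B^{\otimes(m-1)},H^{\otimes m}\otimes H\big) \]
is a quasi-isomorphism. So is $F(N_m)\to N_{m+1}$, and (1) follows from Proposition \ref{prop:c}.

The homotopy equivalence $\id\otimes\aug\colon\B\otimes_H\B\to\B$ induces a quasi-isomorphism $CH_{(m)}\to Z_m$. Its composite with $c_\alpha$ is a quasi-isomorphism $CH_{(m)}\to CH_{(m+1)}$ that adds exactly $d$ inputs. Now (2) follows by induction on $\ell$.
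\end{proof}

\noindent Averaging over the cyclic group shows that a symmetric boundary has a symmetric primitive. We use this without further mention.

\subsection{A Poincar\'e lemma}
Fix an integer $d$. Define the \emph{excess} of an operation with $\ell$ outputs and internal degree $r$ by
\[ \epsilon=r+(n-d)(\ell-1). \]
The excess is additive under the bracket, and $\mu$ has excess zero. By \eqref{eq:degree}, the number of inputs is
\begin{align}
k&=2+(d-2)(\ell-1)+\epsilon &&\text{in degree }-1,\label{eq:k1}\\
k&=1+(d-2)(\ell-1)+\epsilon &&\text{in degree }0.\label{eq:k0}
\end{align}
In particular, an operation of degree $0$ has weight $(d-1)(\ell-1)+\epsilon$.

\begin{definition}\label{def:pure}
A $\Y_\infty$-structure $\psi$ on $H$ is \emph{pure of type $d$} if it is concentrated in excess zero. Equivalently, $\psi_{(\ell)}$ has $2+(d-2)(\ell-1)$ inputs for every $\ell$. A $\Y_\infty$-algebra is \emph{formal of type $d$} if its transferred structure is gauge equivalent to one that is pure of type $d$.
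\end{definition}

\begin{remark}\label{rem:type1}
A structure is pure of type $1$ exactly when it has weight one. Gauge transformations preserve the weight one part, so formality of type $1$ is the same as formality. For any $d$, a pure structure has $\psi_{(1)}=\mu$, and $\psi_{(2)}$ has $d$ inputs.
\end{remark}

\begin{proposition}\label{prop:poincare}
Let $\psi$ be non-degenerate and pure of type $d$. Let $f\in\g_{-1}$ have excess $\epsilon\geqslant1$, and suppose that $f_{(1)}=0$ and $[\psi,f]=0$. Then $f=[\psi,\lambda]$ for some $\lambda\in\g_0$ of excess $\epsilon$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:duality}(2) we have $1\leqslant d\leqslant n$. Put $Q=Q_\psi$, so that $Q^2=0$.

\smallskip
\emph{Step 1: one-forms.} Let $W$ be the module of series of cyclic words in which exactly one letter is marked, subject to the finiteness property of Section \ref{sec:conv}. We write the marked letter as $\delta x^i$ or $\delta p_i$ and give it the same degree as the unmarked one. Let $\delta$ be the degree zero derivation that marks each letter of a word in turn. It gives a map $T_\natural\to W$.

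Let $L$ be the derivation that acts on a letter $z$ by $Lz=Qz$ and $L(\delta z)=\delta(Qz)$. Checking on letters gives
\[ L^2=0,\qquad L\delta=\delta Q . \]

Let $D$ be the degree zero derivation of $T$ defined by
\[ Dx^i=-|v_i|\,x^i,\qquad Dp_i=(|v_i|+n-d)\,p_i . \]
It multiplies an operation of internal degree $r$ with $\ell$ outputs by $r+(n-d)\ell$, which is its excess plus $n-d$. In particular $D\psi=(n-d)\psi$. The eigenvalues of $x^i$ and $p_i$ add up to $n-d$. Hence $\partial\psi/\partial p_i$ has the same eigenvalue as $x^i$, and $\partial\psi/\partial x^i$ has the same eigenvalue as $p_i$. This means that $DQ=QD$.

Let $\iota\colon W\to T_\natural$ replace the marked letter $\delta z$ by $Dz$. Then $\iota\delta=D$. Moreover $\iota L(\delta z)=DQz=QDz=Q\iota(\delta z)$. Thus
\begin{equation}\label{eq:cartan}
\iota\delta=D,\qquad \iota L=Q\iota .
\end{equation}

\smallskip
\emph{Step 2: an acyclic subcomplex.} Let $W^m\subset W$ consist of the series whose words have at least $m$ \emph{unmarked} letters $p$. We claim that $W^1$ is an acyclic subcomplex of $(W,L)$.

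The words of $Q_{\psi_{(\ell)}}(x^i)$ contain $\ell-1$ letters $p$, and those of $Q_{\psi_{(\ell)}}(p_i)$ contain $\ell$ of them. So each $W^m$ is a subcomplex. The terms of $L$ that preserve the number of unmarked letters $p$ are the following:
\begin{itemize}
\item[(a)] $Q_\mu$ applied to an unmarked letter;
\item[(b)] $\delta x^i\mapsto\delta(Q_\mu x^i)$;
\item[(c)] the part of $\delta p_i\mapsto\delta(Q_\mu p_i)$ in which the mark falls on the letter $p$;
\item[(d)] the part of $\delta x^i\mapsto\delta(Q_{\psi_{(2)}}x^i)$ in which the mark falls on the letter $p$.
\end{itemize}

Fix $m\geqslant1$ and split $W^m/W^{m+1}$ according to the kind of the marked letter. The mark breaks the cyclic symmetry. Up to shifts, the words with a letter $\delta p$ therefore form $CH_{(m+1)}$, and (a) and (c) give its differential.

The words with a letter $\delta x$ form $Z_m$, and (a) and (b) give its differential. Indeed, (b) multiplies the marked input by one of its unmarked neighbours. The terms (a) multiply two adjacent unmarked inputs, or let an unmarked input act on an adjacent output. These are exactly the terms of the differentials of $\B\otimes_H\B$ and $N_m$.

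The term (d) inserts one output of $\psi_{(2)}$ into the marked input and marks the other output. This is formula \eqref{eq:c} with $\alpha=\psi_{(2)}$. So $W^m/W^{m+1}$ is a shift of the cone of $c_\alpha\colon Z_m\to CH_{(m+1)}$. It is acyclic by Corollary \ref{cor:vanishing}(1). Since $W^1=\varprojlim W^1/W^m$, a primitive of any cycle of $W^1$ can be built by successive approximation. This proves the claim.

\smallskip
\emph{Step 3: the primitive.} Every word of $f$ has at least two letters $p$, so $\delta f\in W^1$. Also $L\delta f=\delta Qf=0$. By Step 2 there is $\theta\in W^1$ with $\delta f=L\theta$. Then \eqref{eq:cartan} gives
\[ (\epsilon+n-d)f=Df=\iota\delta f=\iota L\theta=Q(\iota\theta). \]
The integer $\epsilon+n-d$ is positive, hence invertible in $R$. Let $\lambda$ be the part of excess $\epsilon$ of $(\epsilon+n-d)^{-1}\iota\theta$. Since $Q$ preserves the excess, $f=Q\lambda$.

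Every word of $\lambda$ contains a letter $p$, because $\theta\in W^1$. Its weight is $(d-1)(\ell-1)+\epsilon\geqslant1$. Thus $\lambda\in\g_0$ and $f=[\psi,\lambda]$.
\end{proof}

\subsection{Existence and uniqueness of pure structures}

\begin{theorem}\label{thm:purity}
Let $\varphi$ be a non-degenerate $\Y_\infty$-structure on $H$ with binary product $\mu$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is gauge equivalent to a structure that is pure of type $d$;
\item the $A_\infty$-algebra $(H,\varphi_{(1)})$ is formal, and $(H,\mu)$ has dimension $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\psi$ be the pure structure. Then $\psi_{(1)}=\mu$, so $\varphi_{(1)}$ is formal. The cycle $\psi_{(2)}$ has $d$ inputs and is non-degenerate by Lemma \ref{lem:invariance}. By Lemma \ref{lem:duality}(2), $H$ has dimension $d$.

Assume (2). After a gauge transformation we have $\varphi_{(1)}=\mu$, and $\varphi$ is still non-degenerate. By Lemma \ref{lem:duality}, the part $\alpha$ of $\varphi_{(2)}$ with $d$ inputs is non-degenerate, and $1\leqslant d\leqslant n$. We remove the terms of negative excess first, and then those of positive excess.

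\smallskip
\emph{Negative excess.} Let $\ell\geqslant2$, and suppose that $\varphi_{(a)}$ has no term of negative excess for $a<\ell$. The Maurer--Cartan equation gives
\[ [\mu,\varphi_{(\ell)}]=-\frac12\sum_{\substack{a+b=\ell+1\\ a,b\geqslant2}}[\varphi_{(a)},\varphi_{(b)}], \]
and the right-hand side has no term of negative excess. So the part $u$ of $\varphi_{(\ell)}$ of negative excess is a cycle. By \eqref{eq:k1}, its number of inputs is at most
\[ 1+(d-2)(\ell-1)=d(\ell-1)-(2\ell-3)<d(\ell-1). \]
By Corollary \ref{cor:vanishing}(2), $u=[\mu,\lambda]$ for a symmetric $\lambda$ of degree $0$, with $\ell$ outputs and negative excess.

The only component that could keep $\lambda$ out of $\g$ is the one with two outputs and no input. It has excess $1-d$ and lies in $(H\otimes H)_{1-n}$. If $d=1$, its excess is not negative. If $d\geqslant2$, then $n\geqslant2$ and $(H\otimes H)_{1-n}=0$. So this component is absent, and $\lambda\in\g_0$.

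Now $e^{\ad\lambda}\varphi$ equals $\varphi-u$ modulo terms with more than $\ell$ outputs. We iterate on $\ell$. The gauges have weight at least $\ell-2$, so their composite converges. The limit has no term of negative excess. It still has $\varphi_{(1)}=\mu$, and the excess zero part of $\varphi_{(2)}$ is still $\alpha$.

\smallskip
\emph{Positive excess.} Let $\psi$ be the excess zero part of $\varphi$. Since no negative excess occurs, $[\psi,\psi]=0$. As $\psi_{(2)}=\alpha$, the structure $\psi$ is non-degenerate and pure of type $d$.

Suppose that $\varphi_{(1)}=\mu$ and that $\varphi=\psi+f$ modulo terms of excess greater than $\epsilon$, where $f$ has excess $\epsilon\geqslant1$. Then $f_{(1)}=0$, and the Maurer--Cartan equation in excess $\epsilon$ reads $[\psi,f]=0$. Proposition \ref{prop:poincare} provides $\lambda\in\g_0$ of excess $\epsilon$ with $f=[\psi,\lambda]$. Modulo terms of excess greater than $\epsilon$,
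\[ e^{\ad\lambda}\varphi\equiv\psi+f-[\psi,\lambda]=\psi . \]
Moreover $[\mu,\lambda_{(1)}]=f_{(1)}=0$, so the one-output part of $e^{\ad\lambda}\varphi$ is again $\mu$. We can therefore iterate on $\epsilon$. The gauges have weight at least $\epsilon$, so their composite converges, and it sends $\varphi$ to $\psi$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $n\geqslant2$, and let $\psi$ and $\psi'$ be non-degenerate structures on $H$ with product $\mu$, both pure of type $d$. If $\psi_{(2)}$ and $\psi'_{(2)}$ are homologous, then $\psi$ and $\psi'$ are gauge equivalent.
\end{proposition}

\begin{proof}
Suppose that $\psi$ and $\psi'$ agree on operations with fewer than $\ell$ outputs, where $\ell\geqslant2$. Then $u=\psi_{(\ell)}-\psi'_{(\ell)}$ is a cycle with $d(\ell-1)-2(\ell-2)$ inputs. It is a boundary by hypothesis if $\ell=2$, and by Corollary \ref{cor:vanishing}(2) if $\ell\geqslant3$.

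Write $u=[\mu,\lambda]$, where $\lambda$ has $\ell$ outputs and excess zero. As $(H\otimes H)_{1-n}=0$, we have $\lambda\in\g_0$. The structure $e^{\ad\lambda}\psi$ is pure of type $d$ and agrees with $\psi'$ on operations with at most $\ell$ outputs. Iterating on $\ell$ gives a convergent composite of gauges that sends $\psi$ to $\psi'$.
\end{proof}

\section{Coformality of Poincar\'e duality pairs}

\noindent We now apply Theorem \ref{thm:purity} to based loop spaces. Let $(X,[X])$ be a local Poincar\'e duality pair of dimension $n$, with fundamental group $\pi$ and universal cover $\widetilde X$. Put
\[ A=C_*(\Omega X;R),\qquad H_\QQ=H_*(\Omega X;\QQ),\qquad H=H_*(A)=H_\QQ\otimes R . \]
The algebra $H$ is a cocommutative Hopf algebra, with counit $\eta$ and antipode $\sigma$, and $H_0=R\pi$. For a left $H$-module $M$, we write $M_\eta$ for the bimodule on which $H$ acts on the right through $\eta$.

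\subsection{Coformal spaces}

\begin{lemma}\label{lem:hopf}
If $CH_{(2)}$ contains a non-degenerate cycle, then $H$ has dimension $d$ for some $d$.
\end{lemma}

\begin{proof}
We use a standard reduction for Hopf algebras, compare \cite[Section 2]{BZ}. The algebra $H^e$ is free over $H$ through $h\mapsto h'\otimes\sigma(h'')$, and $H^e\otimes_HR\cong H$. Hence
\[ HH^j(H,M)\cong\Ext^j_H(R,M^{\ad}), \]
where $H$ acts on $M^{\ad}$ by $h\cdot m=\pm\, h'm\,\sigma(h'')$. The map $a\otimes b\mapsto\pm\, a'\otimes b\,\sigma(a'')$ is an isomorphism from the free left module $H\otimes H$ to $(H\otimes H)^{\ad}$.

Put $I^j=\Ext^j_H(R,H)=HH^j(H,H_\eta)$. Since $HH^j(H,-)$ commutes with direct sums, we get $E^j\cong I^j\otimes H$. By Lemma \ref{lem:duality}(1), up to a shift,
\[ \prod_jI^j\cong\bigoplus_jHH_j(H,H_\eta)=\Tor^H(R,H)=R . \]
It remains to show that each $I^j$ is a free $R$-module, for then exactly one of them is non-zero.

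Let $G^j(M)=\Ext^j_{H_\QQ}(\QQ,M)$. The functor $M\mapsto G^j(M\otimes_\QQ R)=\Ext^j_H(R,M\otimes_\QQ R)$ commutes with direct sums. A $\QQ$-linear retraction $R\to\QQ$ makes $G^j$ a natural retract of this functor, so $G^j$ commutes with direct sums too. Therefore $I^j=G^j(H_\QQ\otimes_\QQ R)\cong G^j(H_\QQ)\otimes_\QQ R$, which is free.
\end{proof}

\begin{theorem}\label{thm:coformal}
The following are equivalent:
\begin{enumerate}
\item the space $X$ is coformal, that is, $A$ is formal as an $A_\infty$-algebra;
\item every $\Y_\infty$-structure on $A$ compatible with $[X]$ is formal of some type;
\item some $\Y_\infty$-structure on $A$ compatible with $[X]$ is formal of some type.
\end{enumerate}
The type is then the projective dimension $d$ of $H$ as a bimodule, and $1\leqslant d\leqslant n$.
\end{theorem}

\begin{proof}
Assume (1), and let $\varphi$ be compatible. Its transferred structure is gauge equivalent to a structure $\chi$ with $\chi_{(1)}=\mu$. By Lemma \ref{lem:invariance}, the cycle $\chi_{(2)}$ is non-degenerate. By Lemma \ref{lem:hopf}, $H$ has dimension $d$ for some $d$. Theorem \ref{thm:purity} now shows that $\varphi$ is formal of type $d$, which proves (2).

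Statement (2) implies (3) by (C3). Statement (3) implies (1), because the one-output part of a pure structure is $\mu$. The last assertion is Lemma \ref{lem:duality}(2), applied to the two-output part of the pure structure.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $X$ be coformal and $n\geqslant2$. Up to $\infty$-quasi-isomorphism, a compatible structure is determined by the graded algebra $H$ and the class of the two-output part of a pure model. This class lies in a module isomorphic to the degree zero part of the centre of $H$. That module is $R$ when $X$ is simply connected.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:coformal} and Proposition \ref{prop:unique}. For the second, the quasi-isomorphism $CH_{(1)}\to CH_{(2)}$ in the proof of Corollary \ref{cor:vanishing} adds $d$ inputs and has degree $-n$. It identifies the degree zero part of $HH^0(H,H)$ with the classes of degree $-n$ that have $d$ inputs.
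\end{proof}

\subsection{Coformal pairs}
By Remark \ref{rem:type1}, coformality of the pair in the sense of \cite{ET} is the case $d=1$ of Theorem \ref{thm:coformal}. We now identify this case topologically.

\begin{theorem}\label{thm:classification}
The following are equivalent:
\begin{enumerate}
\item the pair $(X,[X])$ is intrinsically coformal;
\item the pair $(X,[X])$ is coformal;
\item some $\Y_\infty$-structure on $A$ compatible with $[X]$ is formal;
\item either $n=1$, or $H_*(\widetilde X;\QQ)\cong H_*(S^n;\QQ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) implies (2) by definition, and (2) implies (3) by (C3).

\smallskip
\emph{(3) implies (4).} By Lemma \ref{lem:invariance}, $H$ carries a non-degenerate structure $\psi$ of weight one. Thus $\psi_{(2)}$ is a non-degenerate cycle with one input. There is also an $A_\infty$-quasi-isomorphism $H\rightsquigarrow A$ inducing the identity on homology.

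Let $M=(R\pi)_\eta$, where $A$ and $H$ act on the left through their projections to $H_0=R\pi$. The Hochschild chain complex of $A$ with coefficients in $M$ is the bar construction that computes $H_*(X;R\pi)=H_*(\widetilde X;R)$. The higher components of $H\rightsquigarrow A$ take values in positive degrees, so they act by zero on $M$. Hence
\[ H_*(\widetilde X;R)\cong\bigoplus_jHH_j(H,M). \]
Apply Lemma \ref{lem:duality}(2) with $d=1$. The summands with $j\geqslant2$ vanish. The summand $HH_0(H,M)$ is $R$, in degree zero. The summand $HH_1(H,M)$ is $HH^0(H,M)=(R\pi)^\pi$, placed in degree $n$.

If $\pi$ is finite, then $(R\pi)^\pi\cong R$. So $\widetilde X$ has the homology of $S^n$ over $R$, and hence over $\QQ$. If $\pi$ is infinite, then $(R\pi)^\pi=0$ and $\widetilde X$ is rationally acyclic. As $\widetilde X$ is simply connected, $H$ is then concentrated in degree zero. But $\psi_{(2)}$ is non-zero and has internal degree $1-n$, so $n=1$.

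\smallskip
\emph{(4) implies (1) when $n=1$.} Poincar\'e duality gives $H_i(\widetilde X;R)\cong H^{1-i}(X;R\pi)=0$ for $i\geqslant2$. Thus $\widetilde X$ is rationally acyclic, and $H$ is concentrated in degree zero. By \eqref{eq:degree} with $r=0$ and $n=1$, every element of $\g_{-1}$ has weight one. So every structure on $H$ equals its weight one part.

\smallskip
\emph{(4) implies (1) when $n\geqslant2$.} We have $(R\pi)^\pi=H^0(X;R\pi)\cong H_n(\widetilde X;R)\neq0$, so $\pi$ is finite. The rational Hurewicz theorem gives a rational equivalence $S^n\to\widetilde X$. The identity component of $\Omega X$ therefore has homology $R[t]$, with $|t|=n-1$.

It follows that $H=\bigoplus_{g\in\pi}R[t]\,g$, where each $gtg^{-1}$ is a unit multiple of $t$. So $H$ is the tensor algebra over $S=R\pi$ of the $S$-bimodule $V=H_{n-1}$. Since $|\pi|$ is invertible in $R$, the algebra $S$ is separable. Hence
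\[ 0\longrightarrow H\otimes_SV\otimes_SH\longrightarrow H\otimes_SH\longrightarrow H\longrightarrow0 \]
is a resolution by projective bimodules, and $HH^j(H,-)=0$ for $j\geqslant2$.

The obstructions to formality of an $A_\infty$-structure with product $\mu$ lie in the groups $HH^j(H,H)$ with $j\geqslant3$ \cite{Kad}. So every such structure on $H$ is gauge equivalent to $\mu$. In particular $X$ is coformal.

Let $\psi$ be the structure induced on $H$ by a compatible structure $\varphi$. By Theorem \ref{thm:coformal}, $\varphi$ is formal of type $d$, and the resolution above forces $d=1$. So $\varphi_t$ is gauge equivalent to $\psi$. Consequently $\psi_{(2)}$ is non-degenerate and $H$ has dimension $1$.

Now let $\chi$ be any $\Y_\infty$-structure on $H$ with weight one part $\psi$. After a gauge transformation we have $\chi_{(1)}=\mu$. The part of $\chi_{(2)}$ with one input has weight one, so it is still $\psi_{(2)}$. By Lemma \ref{lem:duality}(3), $\chi$ is non-degenerate. By Theorem \ref{thm:purity}, it is gauge equivalent to a structure of weight one, and that structure must be $\psi$. Thus $\psi$ is intrinsically formal.
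\end{proof}

\begin{example}
Condition (4) holds for $S^n$, which recovers \cite[Theorem 4.2]{ET}. It also holds for every quotient of $S^n$ by a free orientation-preserving action of a finite group, and for simply connected rational homology spheres such as $SU(3)/SO(3)$. It fails for a closed oriented hyperbolic $3$-manifold, even when that manifold is a rational homology sphere.
\end{example}

\begin{corollary}
Let $X=S^{a_1}\times\dots\times S^{a_d}$, with all $a_i\geqslant1$. Then $X$ is a coformal space, and its compatible structures are formal of type $d$. If $d\geqslant2$, none of them is formal, so the pair $(X,[X])$ is not coformal.
\end{corollary}

\begin{proof}
The dg algebra $A$ is quasi-isomorphic to a tensor product of $d$ algebras with zero differential, each of the form $R[t]$ or $R[t^{\pm1}]$. So $X$ is coformal. Each factor has dimension $1$, as one sees from its two-term free bimodule resolution. By the K\"unneth formula $H$ has dimension $d$. The claims now follow from Theorem \ref{thm:coformal}, Theorem \ref{thm:purity} and Remark \ref{rem:type1}.
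\end{proof}

\noindent In particular, every type $1\leqslant d\leqslant n$ occurs in dimension $n$. There are coformal manifolds with non-coformal pairs in every dimension $n\geqslant2$, and simply connected ones in every dimension $n\geqslant4$.

\end{document}
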